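\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\symm}{\mathfrak S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\x}{\mathbf x}
\newcommand{\ul}{\underline}

\title[Optimal denominators for chains of lattice ideals]{Optimal denominators for permutation invariant chains of lattice ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice ideal, toric ideal, chain stabilization, symmetric group, Markov basis, discrepancy.}

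\begin{document}

\begin{abstract}
Hillar and Mart\'in del Campo proved that a permutation invariant chain of lattice ideals $I_n$, in variables indexed by $k$-tuples from $\{1,\ldots,n\}$, stabilizes once all the variables are inverted. We show that a single denominator of degree $O(n^{k-1})$ suffices for the whole of $I_n$. Its exponents are no larger than those in the generators of the Laurent chain, whatever the degree of these generators. In particular, square-free generators give a square-free denominator. For every $k\geq2$, both the exponent and the order of growth are best possible. For toric chains induced by a monomial whose variables carry $d<k$ indices, such as those of hierarchical models, we obtain the stabilization bound $k+d+1$ with a square-free denominator of degree $O(n^d)$ for large $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hilbert's basis theorem says nothing about a chain of ideals whose ambient rings acquire more and more variables. Symmetry can take its place. If the variables carry one index and the ideals are invariant under permutations of that index, then finitely many polynomials generate the entire chain up to symmetry \cite{Co,AH,HS}. With several indices this fails, even for the toric ideals of three-way contingency tables \cite{DO}. Hillar and Mart\'in del Campo \cite{HM} found that, for lattice ideals, finiteness returns when every variable is made invertible.

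In this paper we determine how much localization is needed. It is enough to divide once, by a monomial with small exponents that involves a vanishing proportion of the variables. The precise statements require some notation.

Let $\PP=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and let $\symm_n$ be the symmetric group on $[n]$. Fix a field $\K$ and an integer $k\geq1$. Throughout, $E_n$ is either the set $[n]^k$ or the subset $\langle n\rangle^k$ of tuples with distinct entries. We put
\[
R_n=\K[x_u:u\in E_n],\qquad E=\bigcup_n E_n ,
\]
and we let permutations act on tuples entry by entry. The free abelian group $\Z E$ has basis $e_u$ ($u\in E$), and $w^+,w^-$ are the positive and negative parts of $w\in\Z E$. A subgroup $L_n\subseteq\Z E_n$ determines, and is determined by, its \emph{lattice ideal}
\[
I_n=\langle \x^{w^+}-\x^{w^-}:w\in L_n\rangle\subseteq R_n .
\]
This ideal is \emph{toric} if $\Z E_n/L_n$ is torsion-free. The sequence $I_\circ=(I_n)$ is an \emph{invariant chain} if $\symm_mI_n\subseteq I_m$ for all $m\geq n$. It \emph{stabilizes} if, for some $N$, we have $I_n=\langle\symm_nI_N\rangle_{R_n}$ for all $n\geq N$. Extending each $I_n$ to the Laurent polynomial ring gives the \emph{Laurent chain} $I_\circ^\pm$, for which stabilization is defined in the same way.

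\begin{thm}[{\cite[Theorem 1.3]{HM}}]\label{thm:HM}
For every invariant chain of lattice ideals, the Laurent chain stabilizes. Equivalently, there are an integer $N_0$ and a finite set $B\subseteq L_{N_0}$ such that $\symm_nB$ generates the group $L_n$ for all $n\geq N_0$.
\end{thm}

The second form also follows from the Noetherian property of FI-modules over $\Z$ \cite{CEFN}. In terms of the polynomial ring, the theorem says that $I_n$ is the saturation of $\langle\symm_nI_{N_0}\rangle$ by the product of all the variables. It bounds neither the number of variables that occur in denominators nor their exponents.

Two integers control these quantities. Call a set $S\subset\PP$ with $1\leq|S|\leq k$ a \emph{block}. The set of entries of a tuple $u$ is a block, denoted $\ul u$. The \emph{component} of $w\in\Z E$ on $S$ is $w_S=\sum_{\ul u=S}w_ue_u$. Given an invariant chain, set
\[
L=\bigcup_nL_n,\qquad \Lambda_S=\{w_S:w\in L\},\qquad \Lambda=\bigoplus_S\Lambda_S\supseteq L .
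\]
Each $\Lambda_S$ has finite rank, and up to symmetry it depends only on $|S|$. For $A\subseteq S$, choose distinct indices $i'\notin S$ ($i\in A$) and form the following product, in which $(i\ i')$ is a transposition:
\[
\partial_A=\prod_{i\in A}\bigl(1-(i\ i')\bigr).
\]

\begin{defn}\label{def:ho}
The \emph{height} of $I_\circ$ is the least integer $h\geq0$ such that every $\Lambda_S$ is generated by vectors with entries in $[-h,h]$. The \emph{order} of $I_\circ$ is the least integer $r\geq0$ such that $\partial_A\mu\in L$ whenever $\mu\in\Lambda_S$, $A\subseteq S$ and $|A|=r+1$.
\end{defn}

Since $L$ is invariant, the choice of the indices $i'$ is immaterial. Both numbers are easy to bound. The components of the permutations of $B$ generate the groups $\Lambda_S$, so \emph{the height is at most the largest exponent in the binomials $\x^{g^+}-\x^{g^-}$, $g\in B$}. Moreover, \emph{the order is at most $k-1$} (Lemma \ref{lem:order}). Our first main result is the following.

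\begin{thm}\label{thm:main}
Let $I_\circ$ be any invariant chain of lattice ideals, with height $h$ and order $r$. There are an integer $N$ and square-free monomials $m_n\in R_n$ of degree $O(n^r)$ such that
\[
I_n=\langle\symm_nI_N\rangle_{R_n}:m_n^{\,h}\qquad\text{for all }n\geq N .
\]
In particular, $\deg m_n=O(n^{k-1})$. If the ideals are toric, then also $\deg m_n=O(1+\dim R_n/I_n)$.
\end{thm}

The next theorem shows that neither $h$ nor $n^r$ can be lowered. Larger exponents do not make up for fewer variables, and more variables do not make up for a smaller exponent.

\begin{thm}\label{thm:sharp}
Let $h\geq1$ and $1\leq r<k$, with $r=k-1$ if $E_n=\langle n\rangle^k$. There is an invariant chain of homogeneous lattice ideals of height $h$ and order $r$, toric when $h=1$, with the following property. For every $N$ there is $\gamma>0$ such that, for all large $n$, each monomial $m$ satisfying $mI_n\subseteq\langle\symm_nI_N\rangle_{R_n}$ is divisible by the $h$-th powers of at least $\gamma n^r$ distinct variables.
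\end{thm}

\begin{ex}\label{ex:cycles}
Let $k=2$, and let the Laurent chain be generated by $g_{123}$, where $g_{abc}=x_{ab}x_{bc}x_{ca}-x_{ba}x_{cb}x_{ac}$. Here $h=r=1$. The ideal $I_n$ contains a similar binomial for every cycle in the complete graph on $[n]$, and expressing it through shorter cycles requires a denominator. For instance,
\[
x_{13}\,(x_{12}x_{23}x_{34}x_{41}-x_{21}x_{32}x_{43}x_{14})=x_{12}x_{23}\,g_{134}+x_{43}x_{14}\,g_{123}.
\]
By Theorem \ref{thm:main}, a product of $O(n)$ distinct variables is a common denominator for all of $I_n$. This chain is the simplest one constructed for Theorem \ref{thm:sharp}, so $o(n)$ variables never suffice. \qed
\end{ex}

For chains induced by monomials we can also specify $N$. Fix $1\leq d<k$ and a Laurent monomial $f$ in variables $y_{j,v}$, where $j$ lies in a finite set and $v\in[k]^d$. Let $\phi_n$ send $x_u$ to the Laurent monomial obtained from $f$ by the substitution
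\[
y_{j,(v_1,\ldots,v_d)}\longmapsto t_{j,(u_{v_1},\ldots,u_{v_d})},
\]
where the $t_{j,v}$ ($v\in[n]^d$) are indeterminates. The toric ideals $I_n=\ker\phi_n\subseteq R_n$ form the chain \emph{induced by $f$}.

\begin{thm}\label{thm:monomial}
Let $I_\circ$ be induced by such a monomial $f$. For all large $n$ there is a square-free monomial $m_n$ of degree $O(n^d)$ such that
\[
I_n=\langle\symm_nI_{k+d+1}\rangle_{R_n}:m_n .
\]
\end{thm}

The chains in \cite[Theorem 1.4]{HM} belong to the case $d=1$. With $E_n=[n]^k$ and one factor of $f$ for each prescribed margin, we obtain every hierarchical model on $n\times\cdots\times n$ tables whose margins involve at most $d$ factors. For these models and large $n$, the theorem says that moves on $k+d+1$ indices connect any two tables with equal margins, provided that the value $-1$ is permitted in $O(n^d)$ cells. The cells are chosen in advance and do not depend on the margins.

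We now compare these statements with earlier work. Le and R\"omer \cite{LR} extended Theorem \ref{thm:HM} to several families of variables. Draisma, Eggermont, Krone and Leykin \cite{DEKL} proved that no denominator is needed for kernels of equivariant monomial maps into polynomial rings whose variables have one unbounded index. Kahle, Krone and Leykin \cite{KKL} obtained the Laurent stabilization bound $k+2$ for the chains of \cite[Theorem 1.4]{HM}. The Laurent bound $k+d+1$ for general $d$ follows from a theorem of Church and Ellenberg \cite{CE}, which we use; the new part of Theorem \ref{thm:monomial} is the denominator. For $d=2$ some denominator is in general unavoidable, by the theorem of De Loera and Onn \cite{DO}.

In statistics, negative cell counts were used by Bunea and Besag \cite{BB} to connect $2\times J\times K$ tables; see \cite{YB} for the formats $3\times3\times K$ and $3\times4\times K$. Almendra-Hern\'andez, De Loera and Petrovi\'c \cite{ADP} showed that no fixed relaxation works for all log-linear models, and that relaxing a badly chosen set of cells does not remove the need for complicated moves. Theorem \ref{thm:main} shows that along any invariant chain there is a good choice of cells, and a small one.

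The paper is organized as follows. Section \ref{sec:tools} contains three combinatorial lemmas. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, Theorem \ref{thm:monomial} in Section \ref{sec:monomial}, and Theorem \ref{thm:sharp} in Section \ref{sec:lower}. Section \ref{sec:open} lists two open problems.

\section{Balanced walks and sparse families}\label{sec:tools}

A \emph{walk} is a finite sequence of vectors, and its \emph{steps} are the differences of consecutive terms. Walks enter through a standard criterion.

\begin{lem}[{\cite[Theorem 1.1]{DES}}]\label{lem:DES}
Let $B\subseteq\Z E_n$ and $a,b\in\N E_n$. Then $\x^a-\x^b$ lies in $\langle\x^{g^+}-\x^{g^-}:g\in B\rangle_{R_n}$ if and only if some walk in $\N E_n$ with steps in $\pm B$ leads from $a$ to $b$.
\end{lem}

Our first tool applies the counting argument of Beck and Fiala \cite{BF} to a path instead of a single point. What matters is that the bound depends neither on the number of vectors nor on the dimension.

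\begin{lem}\label{lem:walk}
Let $t>0$, and let $c_1,\ldots,c_m$ be real vectors with $\|c_j\|_1\leq t$ and $\sum_jc_j=0$. There is a walk from $(0,\ldots,0)$ to $(1,\ldots,1)$ in $\{0,1\}^m$, changing one coordinate at each step, all of whose points $z$ satisfy $\|\sum_jz_jc_j\|_\infty\leq2t$.
\end{lem}

\begin{proof}
Let $\ell_i(z)$ be the $i$-th coordinate of $\sum_jz_jc_j$. For a closed face $F$ of $[0,1]^m$, put
\[
U_F=\{i:\max_F|\ell_i|>2t\},\qquad P_F=\{z\in F:\ell_i(z)=0\text{ for all }i\in U_F\}.
\]
If $F'$ is a face of $F$, then $U_{F'}\subseteq U_F$, so $P_F\cap F'\subseteq P_{F'}$. Let $X_p$ be the union of the polytopes $P_F$ with $\dim F\leq p$. Every $\ell_i$ vanishes on the main diagonal of the cube. Hence the two ends of this diagonal lie in the same connected component of $X_m$.

Suppose that $\dim F=p$ and $P_F\neq\emptyset$. For each $i\in U_F$, the oscillation $\max_F\ell_i-\min_F\ell_i$ exceeds $2t$. The oscillations of all the $\ell_i$ add up to $\sum_j\|c_j\|_1\leq pt$, where $j$ runs over the free coordinates of $F$. Thus $U_F$ is empty or $|U_F|<p/2$. In particular, $U_F=\emptyset$ if $p\leq1$, and $|U_F|\leq p-2$ if $p\geq2$.

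Let $p\geq2$. We claim that $P_F\cap X_{p-1}=P_F\cap\partial F$ is nonempty and connected. This is clear if $P_F\subseteq\partial F$. Otherwise $P_F$ meets the relative interior of $F$. It is then a polytope of dimension at least $2$, and $P_F\cap\partial F$ is its relative boundary, which proves the claim. Two distinct $p$-faces meet only along their boundaries. Therefore, if we enlarge each component of $X_{p-1}$ by those $P_F$ with $\dim F=p$ that meet it, we get finitely many disjoint closed sets covering $X_p$. So distinct components of $X_{p-1}$ lie in distinct components of $X_p$.

It follows that the two ends of the diagonal lie in one component of $X_1$. This set is a union of vertices and edges of the cube on which $|\ell_i|\leq2t$ for all $i$.
\end{proof}

The other two lemmas provide room in which errors can be collected and then spread out. This strategy is modelled on the absorption method in design theory; see in particular \cite{DP,Ke}.

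\begin{defn}
Let $\cG$ be a family of blocks in $[n]$. It is \emph{$\varepsilon$-sparse} if, for each $A\subseteq[n]$ with $|A|<k$, at most $\varepsilon n$ indices $i\notin A$ satisfy $A\cup\{i\}\in\cG$. It is a \emph{$(t,d)$-reservoir} if, for each $V\subseteq[n]$ with $|V|\leq t$, there is a $t$-set $W\subseteq[n]\setminus V$ such that $\cG$ contains every block $T\subseteq V\cup W$ with $T\not\subseteq V$ and $|T\cap V|\leq d$.
\end{defn}

A $(t,d)$-reservoir is also a $(t',d)$-reservoir for every $t'\leq t$.

\begin{lem}\label{lem:reservoir}
Fix $t\geq1$, $d\geq0$ and $0<\varepsilon<1$. For all large $n$ there is an $\varepsilon$-sparse $(t,d)$-reservoir in $[n]$ with $O(n^d)$ members.
\end{lem}

\begin{proof}
We first find an integer $q\geq4k/\varepsilon$ and a family $\cG_0$ of blocks in $[q]$ with two properties:
\begin{enumerate}
\item for each $A\subseteq[q]$ with $|A|<k$, at most $\varepsilon q/4$ indices $i\notin A$ satisfy $A\cup\{i\}\in\cG_0$;
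\item for each $V\subseteq[q]$ with $|V|\leq t$, there is a $t$-set $W\subseteq[q]\setminus V$ such that $\cG_0$ contains all blocks in $V\cup W$ that meet $W$.
\end{enumerate}
Put each block into $\cG_0$ independently with probability $\varepsilon/8$. By Chernoff's inequality, (1) fails at a given $A$ with probability exponentially small in $q$. For a given $V$, there are at least $\lfloor q/t\rfloor-1$ disjoint candidates for $W$. They succeed independently, each with probability at least $(\varepsilon/8)^{4^t}$, so (2) also fails with exponentially small probability. There are only polynomially many sets $A$ and $V$. Hence $\cG_0$ exists for some $q$, which we now fix.

For $n\geq q$, let $i\mapsto\bar i$ be the map $[n]\to[q]$ given by reduction modulo $q$. Let $\cG$ consist of the blocks $T\subseteq[n]$ with
\[
\bar T\in\cG_0\quad\text{and}\quad|T\setminus[q]|\leq d .
\]
Then $|\cG|\leq2^q(n+1)^d$. If $A\cup\{i\}\in\cG$, then $\bar i$ either lies in $\bar A$ or is one of at most $\varepsilon q/4$ other residues. This leaves at most $(k+\varepsilon q/4)\cdot2n/q\leq\varepsilon n$ choices for $i$, so $\cG$ is $\varepsilon$-sparse.

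Finally, given $V\subseteq[n]$ with $|V|\leq t$, apply (2) to $\bar V$. The resulting $W\subseteq[q]$ is disjoint from $V$. If a block $T\subseteq V\cup W$ meets $W$, then $\bar T\in\cG_0$ and $T\setminus[q]\subseteq T\cap V$. Thus $\cG$ is a $(t,d)$-reservoir.
\end{proof}

\begin{lem}\label{lem:packing}
For each $t\geq1$ there is $0<\varepsilon<1$ such that the following holds for all large $n$. If $\cG$ is an $\varepsilon$-sparse family of blocks in $[n]$, then there are $t$-sets $W_S\subseteq[n]\setminus S$ $(S\in\cG)$ for which the families
\[
\cF_S=\{\text{blocks }T\subseteq S\cup W_S:\ T\not\subseteq S,\ |T|\geq|S|\}
\]
are disjoint from each other and from $\cG$.
\end{lem}

\begin{proof}
Let $n\geq2(k+t)$, and choose the sets $W_S$ independently and uniformly at random. For a fixed block $T$, we have $\Pr(T\in\cF_S)\leq(2t/n)^{|T\setminus S|}$. Sparseness implies that, for $j\geq1$, any set $A$ lies in at most $\varepsilon n^j$ members of $\cG$ of size $|A|+j$. Put
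\[
\delta=2^{k+1}t/n+k(4t)^k\varepsilon .
\]

Fix $S\in\cG$, and group the blocks $T\in\cG$ with $T\not\subseteq S$ according to $S\cap T$ and $j=|T\setminus S|$. This gives
\begin{equation}\label{eq:hit}
\Pr(\cF_S\cap\cG\neq\emptyset)\leq2^k\sum_{j=1}^k\varepsilon n^j(2t/n)^j\leq k(4t)^k\varepsilon\leq\delta .
\end{equation}
Next fix a block $T$, and consider $\sum_{S\in\cG}\Pr(T\in\cF_S)$. The terms with $S\subseteq T$ contribute at most $2^k\cdot2t/n$, since $T\notin\cF_T$. Every other nonzero term has $|T\setminus S|\geq|S\setminus T|\geq1$, because $|T|\geq|S|$. Grouping these terms according to $S\cap T$ and $j=|S\setminus T|$ bounds their total by the sum in \eqref{eq:hit}. Hence $\sum_S\Pr(T\in\cF_S)\leq\delta$. Since $|\cF_S|\leq2^{k+t}$, conditioning on $W_S$ yields
\begin{equation}\label{eq:clash}
\sum_{S'\in\cG\setminus\{S\}}\Pr(\cF_S\cap\cF_{S'}\neq\emptyset)\leq2^{k+t}\delta .
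\end{equation}

Call the events in \eqref{eq:hit} and \eqref{eq:clash} bad. For small $\varepsilon$ and large $n$, the bad events involving a given $W_S$ have total probability at most $1/8$. Each bad event involves at most two of the random sets. It is therefore mutually independent of all bad events outside a collection of total probability at most $1/4$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, with each event weighted by twice its probability, shows that some choice avoids all the bad events.
\end{proof}

\section{Chain stabilization with small denominators}\label{sec:main}

Throughout this section, $I_\circ$ is an invariant chain of lattice ideals with height $h$ and order $r$. Congruences are taken modulo $L$. An index is \emph{new} if it has not yet occurred in the construction at hand.

The operators $\partial_A$ are familiar from the theory of integral designs \cite{GJ} and of FI-modules \cite{CE}. They isolate the components on blocks containing a given block $S$. Indeed, let $w\in\Z E$ and take the indices $i'$ to be new. If $i\in S\setminus T$, then $(i\ i')$ fixes $w_T$. The factors of $\partial_S$ commute, so
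\begin{equation}\label{eq:isolate}
\partial_Sw=\partial_Sw_S+\sum_{T\supsetneq S}\partial_Sw_T .
\end{equation}

\begin{lem}\label{lem:order}
We have $r\leq k-1$. If the ideals $I_n$ are toric, then $n^r=O(1+\dim R_n/I_n)$.
\end{lem}

\begin{proof}
If $|S|=k$ and $w\in L$, then $\partial_Sw_S=\partial_Sw\in L$ by \eqref{eq:isolate}. This proves the first claim.

For the second, we may assume $r\geq1$. By minimality of $r$, there are $A\subseteq S\subseteq[k]$ and $\mu\in\Lambda_S$ with $|A|=r$ and $\partial_A\mu\notin L$. The group $\Z E/L$ is torsion-free, so $\partial_A\mu$ is nonzero in $(\Z E/L)\otimes\mathbb Q$. Choose $p=\lfloor(n-k)/2\rfloor$ disjoint pairs in $[n]\setminus[k]$. For any $r$ of them, permute $\partial_A\mu$ so that these become the pairs $\{i,i'\}$, keeping $S\setminus A$ fixed. The resulting vector is negated by the transpositions of the $r$ selected pairs and fixed by those of the other pairs. Eigenvectors with distinct systems of eigenvalues are linearly independent. Hence $\dim R_n/I_n=\operatorname{rank}(\Z E_n/L_n)\geq\binom pr$.
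\end{proof}

We need two ways to move a component off its block without changing its class modulo $L$.

\begin{defn}
A \emph{substitute} for $\mu\in\Lambda_S$ is a vector $g\in\Lambda$ such that $g\equiv\mu$ and $g_T=0$ for all $T\subseteq S$. It is \emph{flat} if $\|g\|_\infty\leq h$ and $g_T=0$ whenever $|T|<|S|$. It is \emph{thin} if $g_T=0$ whenever $|T\cap S|>r$.
\end{defn}

A permutation fixing $S$ pointwise preserves these conditions. We may therefore always take the indices of a substitute that lie outside $S$ to be new.

\begin{lem}\label{lem:subst}
Every $\mu\in\Lambda_S$ has a flat substitute and a thin substitute.
\end{lem}

\begin{proof}
We construct flat substitutes by downward induction on $|S|$. Suppose that $g$ and $g'$ are flat substitutes for $\mu$ and $\mu'$ with no common index outside $S$. Their supports are disjoint, so $g\pm g'$ is a flat substitute for $\mu\pm\mu'$. By the definition of $h$, we may thus assume that $\|\mu\|_\infty\leq h$. Choose $w\in L$ with $w_S=\mu$. By \eqref{eq:isolate},
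\[
\mu\equiv g:=\mu-\partial_Sw=(\mu-\partial_S\mu)-\sum_{T\supsetneq S}\partial_Sw_T .
\]
The term $\mu-\partial_S\mu$ consists of signed copies of $\mu$ on $2^{|S|}-1$ distinct blocks of size $|S|$, none equal to $S$. The remaining terms are supported on larger blocks, and are absent if $|S|=k$. By induction, replace each nonzero component $g_T\in\Lambda_T$ with $|T|>|S|$ by a flat substitute, using separate new indices for each $T$. Every block in the support of such a substitute has more than $|S|$ elements and contains one of its new indices. So these supports meet neither each other nor the support of $\mu-\partial_S\mu$, and the result is a flat substitute for $\mu$.

If $|S|\leq r$, every substitute is thin. Suppose that $|S|>r$, and fix new indices $i'$ for $i\in S$. For $A\subseteq S$, let $\mu^A\in\Lambda$ be obtained from $\mu$ by replacing each $i\in S\setminus A$ with $i'$. If $|A|>r$, choose $A_0\subseteq A$ of size $r+1$. By the definition of the order, $\partial_{A_0}\mu^A\in L$. Thus $\mu^A$ is congruent to an integer combination of vectors $\mu^{A'}$ with $A'\subsetneq A$. Starting from $\mu^S=\mu$ and repeating, we find that $\mu$ is congruent to a combination of vectors $\mu^A$ with $|A|\leq r$. This combination is a thin substitute.
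\end{proof}

The following proposition is the main step. To travel from $a$ to $b$, we change one component at a time and stay between $a$ and $b$ in every coordinate. This takes us out of the coset $a+L$. Thin substitutes provide a correction supported on a reservoir, and Lemma \ref{lem:walk} keeps the entries of the correction bounded. Flat substitutes then reduce the bound to $h$.

For a family $\cF$ of blocks in $[n]$, write $\one_\cF$ for the sum of the $e_u$ with $u\in E_n$ and $\ul u\in\cF$.

\begin{prop}\label{prop:main}
There is an integer $C\geq1$, depending only on the chain, with the following property. Fix $t\geq1$ and $d\geq r$. For all large $n$ there are disjoint families $\cF$ and $\cG$ of blocks in $[n]$, each with $O(n^d)$ members, such that:
\begin{enumerate}
\item $\cG$ is a $(t,d)$-reservoir;
\item any $a,b\in\N E_n$ with $b-a\in L_n$ are joined by a walk in $\Z E_n$ whose points $y$ satisfy $y\geq-h\one_\cF$, and whose steps are elements of $L$ of $\ell^1$-norm at most $C$.
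\end{enumerate}
\end{prop}

\begin{proof}
\emph{The constants.} For each $s\leq k$, choose a basis of $\Lambda_{[s]}$ and a thin substitute for each basis vector. Extending linearly gives a homomorphism $\theta_s:\Lambda_{[s]}\to\Lambda$ which sends every vector to a thin substitute for it. There are positive integers $C_1$ and $t_1$ such that, for every $s$, we have $\|\theta_s(\mu)\|_1\leq C_1\|\mu\|_1$ for all $\mu$, and the image of $\theta_s$ involves at most $t_1$ indices outside $[s]$.

By Gordan's lemma, the intersection of $\Lambda_{[s]}$ with each orthant is a finitely generated monoid. Let the integer $C_2\geq1$ bound the $\ell^1$-norms of a finite set of generators for each of these monoids, and also those of the elements of the set $B$ in Theorem \ref{thm:HM}. Put $C_3=C_1C_2$.

For each of the finitely many $\mu\in\Lambda_{[s]}$ with $\|\mu\|_\infty\leq2C_3$, choose a flat substitute $\psi_s(\mu)$, taking $\psi_s(0)=0$. Let the integer $C_4$ bound their $\ell^1$-norms. Choose $t_2\geq1$ so that, for each $s$, they involve altogether at most $t_2$ indices outside $[s]$. Set
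\[
C=C_2+2C_3C_4 .
\]
None of these constants depends on $t$, $d$ or $n$.

\emph{The families.} Take $\varepsilon$ from Lemma \ref{lem:packing} for the parameter $t_2$. By Lemma \ref{lem:reservoir}, for large $n$ there is an $\varepsilon$-sparse $(\max\{t,t_1,k\},d)$-reservoir $\cG$ with $O(n^d)$ members. Let $W_S$ and $\cF_S$ ($S\in\cG$) be given by Lemma \ref{lem:packing}, and put $\cF=\bigcup_S\cF_S$. Then $\cF\cap\cG=\emptyset$ and $|\cF|\leq2^{k+t_2}|\cG|=O(n^d)$.

For each block $S\subseteq[n]$, of size $s$ say, let $W$ be given by the reservoir property for $V=S$. Conjugate $\theta_s$ by a permutation that carries $[s]$ onto $S$ and carries the other indices in the image of $\theta_s$ into $W$. The resulting map on $\Lambda_S$ has its values supported on $\cG$, because they are thin substitutes and $r\leq d$. Together these maps form an endomorphism $\Theta$ of $\Lambda\cap\Z E_n$ such that
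\begin{equation}\label{eq:Theta}
\Theta(w)\equiv w,\qquad\|\Theta(w)\|_1\leq C_1\|w\|_1,\qquad\Theta(w)\text{ is supported on }\cG .
\end{equation}
In the same way, for $S\in\cG$ we transport $\psi_s$ to $S\cup W_S$. This gives a map $\Psi_S$, defined on the $\mu\in\Lambda_S$ with $\|\mu\|_\infty\leq2C_3$, such that $\Psi_S(0)=0$ and
\begin{equation}\label{eq:Psi}
\Psi_S(\mu)\equiv\mu,\quad\|\Psi_S(\mu)\|_\infty\leq h,\quad\|\Psi_S(\mu)\|_1\leq C_4,\quad\Psi_S(\mu)\text{ is supported on }\cF_S .
\end{equation}

\emph{The walk.} Let $w=b-a\in L_n$. We decompose $w$ in two ways:
\[
w=\lambda_1+\cdots+\lambda_p,\qquad w=g_{p+1}+\cdots+g_m .
\]
The first is obtained by writing each component $w_S\in\Lambda_S$ as a sum of monoid generators from an orthant containing $w_S$. Thus $\lambda_j\in\Lambda\cap\Z E_n$ and $\|\lambda_j\|_1\leq C_2$, and no cancellation occurs in any coordinate. The second has $g_j\in\pm\symm_nB$, and exists for $n\geq N_0$. Put
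\[
c_j=-\Theta(\lambda_j)\quad(j\leq p),\qquad\qquad\lambda_j=0,\quad c_j=\Theta(g_j)\quad(j>p).
\]
By \eqref{eq:Theta}, we have $\lambda_j+c_j\in L$ and $\|c_j\|_1\leq C_3$ for every $j$. Also $\sum_jc_j=-\Theta(w)+\Theta(w)=0$.

Lemma \ref{lem:walk} gives a walk across $\{0,1\}^m$ along which $c(z)=\sum_jz_jc_j$ satisfies $\|c(z)\|_\infty\leq2C_3$. The vector $c(z)$ lies in $\Lambda$ and is supported on $\cG$. For $z$ on this walk we may therefore define
\[
y(z)=\Bigl(a+\sum_jz_j\lambda_j\Bigr)+\sum_{S\in\cG}\Psi_S\bigl(c(z)_S\bigr).
\]
At both ends of the walk $c(z)=0$, so $y(z)$ runs from $a$ to $b$. Each coordinate of the vector in parentheses lies between the corresponding coordinates of $a$ and $b$, and so is nonnegative. The families $\cF_S$ are disjoint, so \eqref{eq:Psi} gives $y(z)\geq-h\one_\cF$. Furthermore,
\[
y(z)\equiv a+\sum_jz_j(\lambda_j+c_j)\equiv a,
\]
so all steps lie in $L$. Finally, changing one coordinate $z_j$ changes the vector in parentheses by $\pm\lambda_j$, and it changes at most $C_3$ components of $c(z)$. The step therefore has $\ell^1$-norm at most $C_2+2C_3C_4=C$.
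\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An integer vector of $\ell^1$-norm at most $C$ involves at most $kC$ indices. Only finitely many such vectors lie in $L\cap\Z E_{kC}$, and all of these belong to $L_N$ for some $N\geq kC$. Consequently,
\begin{equation}\label{eq:N}
\{g\in L\cap\Z E_n:\|g\|_1\leq C\}\subseteq\symm_nL_N\qquad\text{for all }n\geq N .
\end{equation}
This remains true when $N$ is increased. Take $N$ so large that Proposition \ref{prop:main}, with $t=1$ and $d=r$, applies to all $n\geq N$. Let $m_n=\x^{\one_\cF}$. This monomial is square-free of degree at most $k^k|\cF|=O(n^r)$.

Given $w\in L_n$, translate the walk from $w^-$ to $w^+$ by $h\one_\cF$. The translated walk stays in $\N E_n$, and its steps lie in $\symm_nL_N$ by \eqref{eq:N}. Lemma \ref{lem:DES} shows that $m_n^h(\x^{w^+}-\x^{w^-})\in\langle\symm_nI_N\rangle$. Hence
\[
I_n\subseteq\langle\symm_nI_N\rangle:m_n^h\subseteq I_n:m_n^h=I_n ,
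\]
where the equality holds because monomials are nonzerodivisors modulo a lattice ideal. The last two assertions of the theorem follow from Lemma \ref{lem:order}.
\end{proof}

\section{Denominators for chains induced by monomials}\label{sec:monomial}

Let $I_\circ$ be induced by a Laurent monomial $f$ whose variables carry $d<k$ indices. We show that each step in Proposition \ref{prop:main} can be carried out with moves on few indices. To make this possible, we first borrow enough from the reservoir and afterwards pay it back.

Take $u\in E$, a set $P\subseteq[k]$ of $d+1$ positions, and distinct indices $u_i'\notin\ul u$ for $i\in P$. For $A\subseteq P$, let $u^A$ be the tuple obtained from $u$ by putting $u_i'$ in position $i$ for each $i\in A$. We call
\[
\sum_{A\subseteq P}(-1)^{|A|}e_{u^A}
\]
a \emph{cube move} at $u$. It involves at most $k+d+1$ indices. It lies in $L$, since each variable of $f$ ignores at least one position of $P$.

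\begin{thm}\label{thm:moves}
Let $N_0\geq k+d+1$, and let $B\subseteq L_{N_0}$ be a finite set that contains all cube moves in $\Z E_{k+d+1}$. Suppose that $\symm_nB$ generates $L_n$ for all $n\geq N_0$. Then for all large $n$ there is a square-free monomial $m_n$ of degree $O(n^d)$ such that
\[
I_n=\langle\x^{g^+}-\x^{g^-}:g\in\symm_nB\rangle_{R_n}:m_n .
\]
\end{thm}

The borrowing is done by the next lemma. Given a finite set $V\subset\PP$, let $p(u)$ be the number of positions of $u$ whose entry lies in $V$.

\begin{lem}\label{lem:borrow}
If $p(u)>d$, there is a finite sequence of cube moves, involving only indices of $u$ and new indices outside $V$, such that:
\begin{enumerate}
\item every tuple other than $u$ in the support of one of the moves contains a new index;
\item the sum of the moves has coefficient $1$ at $u$;
\item every partial sum is at least $-1$ at the tuples $v$ with $p(v)\leq d$, and is nonnegative at all other tuples.
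\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $p(u)$. Choose a set $P$ of $d+1$ positions whose entries lie in $V$, and form a cube move at $u$ with new indices. Then $p(u^A)=p(u)-|A|$. For each $A\subseteq P$ of odd size with $p(u^A)>d$, take the sequence for $u^A$ given by induction, each time with separate new indices. Concatenate these sequences, and put the cube move at $u$ last.

By (1), the sequences for different $A$ have disjoint supports, and the one for $u^A$ meets the support of the last move only at $u^A$. At that tuple it supplies the unit which the last move removes. The other negative terms of the last move occur at previously untouched tuples $v$ with $p(v)\leq d$. All three properties follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
The component on $\ul u$ of a cube move at $u$ is $e_u$. Hence $\Lambda=\Z E$, and the height is $1$. If $|A|=d+1$, then each variable $t_{j,v}$ is fixed by one of the $d+1$ disjoint transpositions in $\partial_A$. So $\partial_A$ annihilates the exponent vector of every $\phi_n(x_u)$, and the order is at most $d$.

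Let $C$ be the constant of Proposition \ref{prop:main}, and let $N\geq N_0$ satisfy \eqref{eq:N}. Choose $M$ such that every $g\in L_N$ with $\|g\|_1\leq C$ is a sum of elements of $\pm\symm_NB$ whose $\ell^1$-norms add up to at most $M$. Apply Lemma \ref{lem:borrow} with $V=[N]$. Each $u\in E_N$ has $p(u)=k>d$. Concatenate $M$ sequences for each such $u$, all with separate new indices, and call the result $\beta$. The sum of $\beta$ has coefficient $M$ at every $u\in E_N$, and its partial sums still satisfy (3). Let $t\geq N$ bound the number of new indices in $\beta$. For large $n$, take $\cF$ and $\cG$ from Proposition \ref{prop:main} with these values of $t$ and $d$.

Consider consecutive points $y,y'\geq-\one_\cF$ of a walk given by that proposition. By \eqref{eq:N}, we have $y'-y=\sigma g$ with $\sigma\in\symm_n$, $g\in L_N$ and $\|g\|_1\leq C$. Let $W$ be given by the reservoir property for the set $\sigma[N]$. Relabel $\beta$ by applying $\sigma$ to $[N]$ and sending the new indices injectively into $W$. Its moves now lie in $\symm_nB$. Its partial sums can be negative only at tuples with at most $d<k$ entries in $\sigma[N]$ and all other entries in $W$. The blocks of these tuples belong to $\cG$, so all partial sums are at least $-\one_\cG$.

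We go from $y$ to $y'$ in three stages. First perform the moves of $\beta$. Next add $\sigma g$, one element of $\pm\symm_nB$ at a time. This affects only tuples with all entries in $\sigma[N]$, and by the choice of $M$ those coordinates never fall below their values in $y$. Finally, undo the moves of $\beta$ in reverse order; each point of this stage is $y'$ plus a partial sum of $\beta$. In all three stages, every point is at least $-\one_\cF-\one_\cG$.

Since $\cF$ and $\cG$ are disjoint, $m_n=\x^{\one_\cF+\one_\cG}$ is square-free, and its degree is $O(n^d)$. The conclusion follows from Lemma \ref{lem:DES}, as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monomial}]
We use the following result of Church and Ellenberg \cite[Corollary B]{CE} on FI-modules over $\Z$. The kernel of a homomorphism from an FI-module generated in degrees at most $k$ to a free FI-module generated in degrees at most $d$ is generated in degrees at most $k+d+1$.

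The groups $\Z E_n$ form an FI-module generated in degrees at most $k$. The exponent groups of the monomials in the $t_{j,v}$ form a free FI-module generated in degrees at most $d$, with one summand for each $j$ and each pattern of equalities among the entries of $v$. The maps $\phi_n$ induce a homomorphism between these modules, with kernels $L_n$. Hence $\symm_nL_{k+d+1}$ generates $L_n$ for $n\geq k+d+1$. Now apply Theorem \ref{thm:moves} to a finite generating set $B$ of $L_{k+d+1}$ that contains its cube moves. The ideal generated by the binomials of $\symm_nB$ lies in $\langle\symm_nI_{k+d+1}\rangle\subseteq I_n$, and the result follows.
\end{proof}

\begin{ex}
Let $k\geq2$ and $E_n=[n]^k$, and prescribe all $(k-1)$-way margins. The lattice $L_n$ is the $k$-th tensor power of the lattice of vectors in $\Z^n$ with coordinate sum zero. It is therefore generated by the basic $2\times\cdots\times2$ moves, which include the cube moves. By Theorem \ref{thm:moves}, for large $n$ the basic moves connect all nonnegative tables with given margins once a fixed proportion $O(1/n)$ of the cells is allowed to take the value $-1$. \qed
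\end{ex}

\begin{rem}
The number $k+d+1$ cannot be lowered, even in the Laurent ring. Take $E_n=\langle n\rangle^k$ and prescribe all $d$-way margins. The map $e_u\mapsto\ul u$ sends $L_n$ to integer combinations of $k$-sets that cover each $d$-set with total weight zero. For $n=k+d$, the inclusion matrix of $d$-sets and $k$-sets is nonsingular \cite{Go}, so $L_{k+d}$ and all its permutations map to zero. A cube move has nonzero image.
\end{rem}

\section{Lower bounds}\label{sec:lower}

The chains in Theorem \ref{thm:sharp} come from Example \ref{ex:cycles} by replacing the cycles of a graph with cycles of higher dimension.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Embed the group of oriented integral $r$-chains of the full simplex on $[n]$ into $\Z E_n$ by
\[
\iota[i_0,\ldots,i_r]=\sum_\pi\operatorname{sgn}(\pi)\,e_{(i_{\pi(0)},\ldots,i_{\pi(r)},\ldots,i_{\pi(r)})}.
\]
Here $\pi$ runs over the permutations of $\{0,\ldots,r\}$, and the last entry is repeated until the tuple has length $k$. Since $r\geq1$, this vector has both an entry $1$ and an entry $-1$, and its entries sum to zero. Let $Z_n$ be the group of $r$-cycles, and put $L_n=h\,\iota(Z_n)$. These lattices define an invariant chain of homogeneous ideals. The ideals are toric for $h=1$, since $\iota$ is split injective and $Z_n$ is the kernel of a map of free abelian groups. The group $\Lambda_S$ is generated by $h\,\iota[S]$ if $|S|=r+1$, and it is zero otherwise. So the height is $h$, and \eqref{eq:isolate} shows that the order is at most $r$.

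Given $N$, fix a triangulated $r$-sphere $\Sigma$ with $p>N$ vertices. Let $n\geq p$, and suppose that $\x^aI_n\subseteq\langle\symm_nI_N\rangle$. Let $\cH$ be the family of $(r+1)$-sets of the form $\ul u$ with $a_u\geq h$. We claim that
\begin{equation}\label{eq:lower}
(r+1)\binom pr|\cH|\geq\binom nr .
\end{equation}
This gives the required $\gamma n^r$ variables. Together with Theorem \ref{thm:main}, it also shows that the order is exactly $r$.

Suppose that \eqref{eq:lower} fails, and choose a $p$-set $V\subseteq[n]$ uniformly at random. The expected number of $r$-subsets of $V$ contained in a member of $\cH$ is less than $1$. So we can fix $V$ having no such subset. Identify $V$ with the vertex set of $\Sigma$, let $[\Sigma]$ be a fundamental cycle, and put $w=h\,\iota[\Sigma]\in L_n$. By Lemma \ref{lem:DES}, there is a walk in $\N E_n$ from $a+w^-$ to $a+w^+$ whose steps lie in $\symm_nL_N$. Each of its points has the form
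\[
a+w^-+h\,\iota(z),\qquad z\in Z_n .
\]
If an $(r+1)$-set $S$ is neither in $\cH$ nor a facet of $\Sigma$, then all entries of $a+w^-$ on $S$ are less than $h$. As $\iota[S]$ has entries of both signs, nonnegativity forces the coefficient of $S$ in $z$ to vanish.

Thus $z=z'+z''$, with $z'$ supported on $\Sigma$ and $z''$ supported on $\cH$. By the choice of $V$, their boundaries have disjoint supports. So $z'$ is itself a cycle, and $z'=\nu[\Sigma]$ for an integer $\nu$. Along the walk, $\nu$ passes from $0$ to $1$. A step at which it changes involves all $p>N$ vertices of $\Sigma$, and therefore does not lie in $\symm_nL_N$. This contradiction proves \eqref{eq:lower}.
\end{proof}

In contrast with Theorem \ref{thm:monomial}, the integer $N$ in Theorem \ref{thm:main} cannot be bounded in terms of $k$, the height and a stabilization bound for the Laurent chain.

\begin{ex}\label{ex:largeN}
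Let $k=2$ and $M\geq1$. Let $L_n$ consist of the skew-symmetric integer matrices whose row sums are divisible by $M$. For $n\geq3$ it is generated by the permutations of $M(e_{12}-e_{21})$ and of the triangle move in Example \ref{ex:cycles}. So $h=1$, and we may take $N_0=3$.

For $n\geq M+2$, put $w=\sum_{j=3}^{M+2}(e_{1j}-e_{j1}+e_{j2}-e_{2j})\in L_n$, and let $\x^a$ be square-free. Consider a walk in $\N E_n$ from $a+w^-$ to $a+w^+$ with steps in $\symm_nL_N$. For $i\neq j$, the sum $y_{ij}+y_{ji}$ is constant along the walk and is at most $3$. Hence each step changes the first row sum by less than $3N$ in absolute value. Some step changes it by a nonzero multiple of $M$, so $N>M/3$. \qed
\end{ex}

\section{Open problems}\label{sec:open}

Theorems \ref{thm:main} and \ref{thm:sharp} settle the worst case among chains of a given height and positive order. An individual chain may need much less, as the chains of \cite{DEKL} show. In particular, our lower bound does not cover hierarchical models.

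\begin{prob}
Fix a hierarchical model and a sufficiently large $N$. How fast does the least degree of a monomial $m_n$ with $m_nI_n\subseteq\langle\symm_nI_N\rangle$ grow with $n$?
\end{prob}

We have made no attempt to estimate $N$ in Theorem \ref{thm:main}. By Example \ref{ex:largeN}, any estimate must take the size of the generators into account.

\begin{prob}
For fixed $k$, is the least admissible $N$ bounded by a polynomial in $N_0$ and $\max_{g\in B}\|g\|_1$?
\end{prob}

\end{document}
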